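\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathrm{TT}}
\newcommand{\vo}{\vec{\omega}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tOm}{\widetilde{\Omega}}


\begin{document}
\title{Improved bounds for the chromatic number of\\ acyclic subgraphs of tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that any tournament on $n$ vertices has an acyclic subgraph of chromatic number at least $n^{1/\sqrt3-o(1)}$, and we construct tournaments on $n$ vertices in which no acyclic subgraph has chromatic number above $n^{15/23+o(1)}$. The previous exponents, due to Fox, Kwan and Sudakov, were $5/9$ and $3/4$. The construction disproves their conjecture that $3/4$ is the right exponent, and it even goes below $2/3$, the exponent that can be extracted from the projective plane construction of R\"odl and Winkler. Both results follow from new bounds on the largest possible clique number of an $n$-vertex tournament.

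\vspace{0.2cm}
\noindent\textbf{MSC Codes:} 05C15, 05C20.
\end{abstract}

\section{Introduction}

An oriented graph is \emph{acyclic} if it has no directed cycle, and its chromatic number is that of its underlying graph. Interest in acyclic subgraphs of large chromatic number comes from a conjecture of Burr~\cite{Bur80}, which says that chromatic number $2k-2$ forces an oriented graph to contain all oriented trees on $k$ vertices. Addario-Berry, Havet, Sales, Reed and Thomass\'e~\cite{AHSRT13} noticed that chromatic number $k$ is enough when the host is acyclic. This led them to ask for the least $f(k)$ such that chromatic number $f(k)$ forces an acyclic subgraph of chromatic number $k$. Splitting the edges according to their direction in a fixed vertex ordering shows that $f(k)\le k^2$. Burr's conjecture has since been attacked by other methods: Bessy, Gon\c{c}alves and Reinald~\cite{BGR} proved it with $O(k^{3/2})$ in place of $2k-2$, and Fan, Lu and Chen~\cite{FLC} with $O(k\log k)$. The question about acyclic subgraphs remains open even for \emph{tournaments} (orientations of complete graphs), a case first considered by Nassar and Yuster~\cite{NY19}.

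\begin{problem}\label{prob:NY}
Let $h(n)$ be the largest integer such that every $n$-vertex tournament has an acyclic subgraph of chromatic number at least $h(n)$. How fast does $h(n)$ grow?
\end{problem}

Equivalently, one can ask for the least $n=g(k)$ with $h(n)\ge k$. Nassar and Yuster proved that $h(n)=O(n^{7/8})$ and conjectured that $h(n)/\sqrt n\to\infty$. Fox, Kwan and Sudakov~\cite{FKS21} confirmed this by showing that
\[
n^{5/9-o(1)}\le h(n)\le n^{3/4+o(1)}.
\]
Yuster~\cite{Yus} extended their lower bound to digraphs with small bipartite independence number, but to our knowledge neither exponent has been improved. Fox, Kwan and Sudakov expected their upper bound to be sharp.

\begin{conjecture}[\cite{FKS21}]\label{conj:FKS}
$h(n)\ge n^{3/4-o(1)}$.
\end{conjecture}

Our first result raises the exponent in the lower bound from $5/9\approx0.556$ to $1/\sqrt3\approx0.577$.

\begin{thm}\label{thm:main}
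Any tournament on $n$ vertices has an acyclic subgraph of chromatic number at least $n^{1/\sqrt3-o(1)}$. Equivalently, $g(k)\le k^{\sqrt3+o(1)}$.
\end{thm}

The argument in~\cite{FKS21} shows that if a random ordering does badly then there is a large almost-transitive subtournament, and from then on it works inside that subtournament alone. We instead remove almost-transitive subtournaments until a random ordering does well on what is left, and interleave all of them. This cuts the tournament into small pieces, which we order by induction. For the induction to work we must prove more, namely that a good ordering can be found even after a coarse random ordering has been imposed. The proof is in Section~\ref{sec:main}.

Our second result lowers the exponent in the upper bound to $15/23\approx0.652$, and so disproves Conjecture~\ref{conj:FKS}.

\begin{thm}\label{thm:construction}
For every $n$ there is a tournament on $n$ vertices all of whose acyclic subgraphs have chromatic number at most $n^{15/23}(\log n)^{O(1)}$. In particular, $g(k)\ge k^{23/15-o(1)}$.
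\end{thm}

It follows that $f(k)\ge k^{23/15-o(1)}$. As $23/15>3/2$, passing to an acyclic subgraph cannot recover even the bound of~\cite{BGR} for Burr's conjecture.

We obtain both theorems by studying a different parameter. Given an ordering of the vertices of a tournament $G$, a \emph{forward clique} is a set of vertices inside which every edge points from the earlier vertex to the later one. The \emph{clique number} $\vo(G)$ is the minimum, over all orderings, of the size of a largest forward clique. (It is usually defined with backward edges, which gives the same number.) This parameter is due to Kim~\cite{Kim13} and to Aboulker, Aubian, Charbit and Lopes~\cite{AACL}. Let $\vo(n)$ be its maximum over all $n$-vertex tournaments. Gutowski and Rams~\cite{GR} proved that $\vo(n)\le\sqrt{2n}$, and the growth of $\vo(n)$ is the subject of~\cite[Question~19]{ACD}. It turns out that this question is equivalent to Problem~\ref{prob:NY}.

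\begin{prop}\label{prop:equiv}
For $n\ge3$ we have $n/\vo(n)\le h(n)\le O\big(n\log^2 n/\vo(n)\big)$.
\end{prop}

The first inequality is immediate: the backward edges of an ordering form an acyclic subgraph, and its independent sets are exactly the forward cliques. By the second inequality, the lower bound of~\cite{FKS21} amounts to $\vo(n)\le n^{4/9+o(1)}$. In the other direction, Alon, Pach and Solymosi~\cite{APS01}, adapting a projective plane construction of R\"odl and Winkler~\cite{RW89}, showed that for each ordered $k$-vertex tournament there is a tournament on $O(k^3\log^2k)$ vertices in which every ordering contains an order-preserving copy of it. Hence $\vo(n)\ge n^{1/3-o(1)}$. Together with Proposition~\ref{prop:equiv}, this already gives $h(n)\le n^{2/3+o(1)}$, a consequence that seems to have gone unnoticed. The work in Theorem~\ref{thm:construction} lies in getting below $2/3$. What we actually prove is the following, which implies Theorems~\ref{thm:main} and~\ref{thm:construction} by Proposition~\ref{prop:equiv}.

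\begin{thm}\label{thm:clique}
$n^{8/23}(\log n)^{-O(1)}\le\vo(n)\le n^{1-1/\sqrt3+o(1)}$.
\end{thm}

The construction is given in Section~\ref{sec:construction}. It has rows and reversed columns, like the tournament of Nassar and Yuster~\cite{NY19}, but each row carries several layers of randomly ordered lines in the style of R\"odl and Winkler. Its analysis uses a weighted form of the Erd\H{o}s--Szekeres argument for monotone subsequences~\cite{ES35}.

Logarithms are natural, $[N]=\{1,\dots,N\}$, and $\TT_k$ is the transitive tournament on $k$ vertices. As in~\cite{FKS21}, a tournament is \emph{$d$-almost-transitive} if it has an ordering in which each vertex is incident to at most $d$ backward edges. We use the following standard tail bound (see~\cite[Corollary~2.4 and Theorem~2.10]{JLR00}): if $X$ is binomial or hypergeometric, then
\begin{equation}\label{eq:tail}
\Pr(X\ge x)\le e^{-x}\qquad\text{for all }x\ge8\,\E X.
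\end{equation}

\section{Finding an ordering with no large forward clique}\label{sec:main}

In this section we prove the upper bound in Theorem~\ref{thm:clique}, and hence Theorem~\ref{thm:main}. Throughout, $n$ is large and all tournaments have at most $n$ vertices. The notation $\tO$ hides a fixed power of $\log n$. An event holds \emph{with very high probability} if it fails with probability $n^{-\omega(1)}$, uniformly over the tournament and the other parameters. Polynomially many such events hold simultaneously with very high probability.

An ordering \emph{respects} a function $\xi$ on the vertices if $\xi$ is non-decreasing along it. Tuples of functions are compared lexicographically. Here is the statement that we prove by induction.

\begin{defn}
A number $\gamma\in(0,1/2]$ is \emph{attainable} if the following holds for every tournament $G$ on $m\le n$ vertices and every $N\in[n]$. If $\xi:V(G)\to[N]$ is uniformly random, then with very high probability there is an ordering that respects $\xi$ and in which all forward cliques have size
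\[
\tO\big(N(1+m/N^2)^{\gamma}\big).
\]
The implicit constants may depend on $\gamma$.
\end{defn}

\begin{lem}\label{lem:step}
If $\gamma$ is attainable, then so is $(2-\gamma)/(5-3\gamma)$.
\end{lem}

The theorem follows quickly from this lemma.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:clique}, given Lemma~\ref{lem:step}]
Ordering the vertices by $\xi$ and breaking ties at random produces a uniformly random ordering. In such an ordering, the expected number of forward cliques of size $\ell$ is at most $\binom m\ell/\ell!\le(e^2m/\ell^2)^\ell$. This is $n^{-\omega(1)}$ for $\ell=\lceil4\sqrt m+\log^2n\rceil$, so $\gamma_0=1/2$ is attainable.

By Lemma~\ref{lem:step}, each term of the sequence $\gamma_{j+1}=(2-\gamma_j)/(5-3\gamma_j)$ is attainable. The map defining this sequence is a contraction of $[0,1/2]$. Its fixed point satisfies $3\gamma^2-6\gamma+2=0$, so $\gamma_j\to1-1/\sqrt3$. Taking $N=1$ and $m=n$ gives $\vo(n)=\tO(n^{\gamma_j})$ for every fixed $j$.
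\end{proof}

The proof of Lemma~\ref{lem:step} has two ingredients. The first is a variant of~\cite[Lemma~2.2]{FKS21} with only polylogarithmic losses.

\begin{lem}\label{lem:structure}
Let $k$ be a positive integer, and suppose that $G$ has no $(k\log^2n)$-almost-transitive subtournament on exactly $k^2$ vertices. Then with very high probability a uniformly random ordering of $G$ has no forward clique of size $\lceil k\log^2n\rceil$.
\end{lem}

The second says that a small amount of randomness protects a given family of sets, however the ordering is completed afterwards.

\begin{lem}\label{lem:slots}
Fix a tournament $G$, a function $\tau:V(G)\to[M]$, and a nonempty family $\mathcal C$ of vertex sets of size at most $c$. Let $R\in[n]$ and let $\zeta:V(G)\to[R]$ be uniformly random. Then with very high probability, in every ordering that respects $(\tau,\zeta)$, every forward clique contained in a member of $\mathcal C$ has size
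\[
O\big(c/R+MR\log n+\log|\mathcal C|+\log^2n\big).
\]
\end{lem}

\subsection{Fingerprints for transitive sets}

In this subsection we prove Lemmas~\ref{lem:structure} and~\ref{lem:slots}. In both proofs a transitive set is located using a few of its vertices, in the manner of Kleitman and Winston~\cite{KW82}. The two kinds of step in the first proof are the refinement and alignment steps of~\cite{FKS21}.

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
No set $C$ with $|C|\ge k^2$ induces a $(2|C|/k)$-almost-transitive tournament. Indeed, by~\eqref{eq:tail} and the union bound, a random $k^2$-subset of such a set would be $(k\log^2n)$-almost-transitive with positive probability.

Let $S$ be a transitive set. We maintain disjoint sets $X$ and $C$ such that $X\subseteq S\subseteq X\cup C$ and $X\cup\{v\}$ is transitive for each $v\in C$. Initially $X=\emptyset$ and $C=V(G)$. Group the vertices of $C$ into \emph{classes} according to their in-neighbourhoods in $X$. These in-neighbourhoods are initial segments of the transitive order on $X$, so the classes are linearly ordered. Call an edge \emph{inverted} if it points from a later class to an earlier one. An inverted edge forms a directed triangle with some vertex of $X$.

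While $|C|\ge k^2$, we select a vertex $w\in C$ as follows, breaking ties by a fixed rule.
\begin{enumerate}
\item[(i)] If a largest class $P$ has more than $|C|/k$ vertices, select $w\in P$ with indegree and outdegree at most $3|P|/4$ in $G[P]$.
\item[(ii)] Otherwise, select a vertex $w$ incident to more than $|C|/k$ inverted edges.
\end{enumerate}
To see that (i) is possible, suppose that $a\ge1$ vertices have outdegree above $3|P|/4$ in $G[P]$. One of them has indegree at least $(a-1)/2$, so $a<|P|/2$. The same holds with the directions exchanged. Step (ii) is possible because otherwise listing the classes in order would show that $C$ is $(2|C|/k)$-almost-transitive.

If $w\notin S$, we delete $w$ from $C$. If $w\in S$, we move $w$ from $C$ to $X$, and then delete from $C$ every $v$ for which $X\cup\{v\}$ is not transitive.

Let $\Sigma$ be the sum of the squares of the class sizes. Neither $|C|$ nor $\Sigma$ ever increases. When a vertex selected in (i) is moved to $X$, the class $P$ is replaced by at most two classes, each of size at most $3|P|/4$. Since $\Sigma\le|P||C|$, this reduces $\Sigma$ by at least $|P|^2/4\ge\Sigma/(4k)$. When a vertex selected in (ii) is moved to $X$, the set $C$ loses at least $|C|/k$ vertices. As $|C|\Sigma\le n^3$ initially, the procedure ends with $|X|\le12k\log n+1$ and $|C|<k^2$.

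The final set $X$ determines the final set $C$, because it records the answer to every query. With $\ell=\lceil k\log^2n\rceil$, we have therefore found $e^{O(\ell)}$ sets, each of size $O(k^2\log n)$, such that every transitive set lies in one of them. So the expected number of forward cliques of size $\ell$ in a random ordering is at most
\[
e^{O(\ell)}\left(\frac{O(k^2\log n)}{\ell^2}\right)^{\ell}\le\left(\frac{O(1)}{\log^3n}\right)^{\ell}=n^{-\omega(1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slots}]
Fix $C\in\mathcal C$ and a sequence $(v_1,z_1),\dots,(v_j,z_j)$ in $V(G)\times[R]$ with $j\le MR$. Say that $u\in C\setminus\{v_1,\dots,v_j\}$ is \emph{predicted} if it has exactly $i\ge1$ in-neighbours among $v_1,\dots,v_j$ and $\zeta(u)=z_i$. The number of predicted vertices is binomial with mean at most $c/R$, and there are at most $|\mathcal C|(n^2+1)^{MR}$ choices for $C$ and the sequence. By~\eqref{eq:tail}, with very high probability the number of predicted vertices obeys the bound in the lemma for all of these choices.

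Now let $S\subseteq C$ be a forward clique in an ordering that respects $(\tau,\zeta)$. Let $v_1,\dots,v_j$ be, in order, the first vertices of $S$ with each of the values that $(\tau,\zeta)$ takes on $S$, and put $z_i=\zeta(v_i)$. Any other vertex of $S$ with the same value as $v_i$ has exactly $i$ in-neighbours among $v_1,\dots,v_j$. Thus all but at most $MR$ vertices of $S$ are predicted.
\end{proof}

\subsection{Interleaving almost-transitive subtournaments}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $\gamma'=(2-\gamma)/(5-3\gamma)$ and $\sigma=(1-\gamma)/(2-\gamma)$, so that $1/\gamma'=2+\sigma$. Given $G$ on $m$ vertices and $N\in[n]$, set
\[
s=\big\lceil(1+m/N^2)^{\gamma'}\big\rceil,\qquad k=Ns,\qquad R=\lceil s^{\sigma}\rceil,\qquad D=\lceil s/R\rceil.
\]
Then $R\le s\le n$, $DR\le2s$ and $m\le N^2s^{2+\sigma}\le Rk^2$. Our goal is an ordering that respects $\xi$ and has all forward cliques of size $\tO(k)$. We call the sets $\xi^{-1}(x)$ \emph{slots}.

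Remove disjoint $(k\log^2n)$-almost-transitive sets $A_1,\dots,A_r$ of size $k^2$ for as long as possible, and let $A_0$ be the set of remaining vertices. Note that $r\le R$. Order $A_0$ by $\xi$, breaking ties at random. By Lemma~\ref{lem:structure}, with very high probability its forward cliques have size $\tO(k)$. Any two orderings of disjoint sets that respect $\xi$ can be merged into one that respects $\xi$, so it remains to deal with $A=A_1\cup\dots\cup A_r$.

On each $A_i$ fix an ordering $\prec$ that witnesses almost-transitivity. For $v\in A_i$, let
\[
B(v)=\{u\in A_i:\ u\prec v\text{ and }v\to u\},
\]
so that $|B(v)|\le k\log^2n$. Cut $(A_i,\prec)$ into $N$ intervals of size $Ns^2$, called \emph{blocks}, and number them $1,\dots,N$ from first to last. Cut each block into $D$ intervals of size at most $NsR$, called \emph{sub-blocks}, and number them $1,\dots,D$ \emph{from last to first}. Write $a(v)$ and $b(v)$ for the numbers of the block and the sub-block containing $v$.

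A \emph{piece} is a nonempty intersection of a sub-block with a slot. A \emph{back set} is the intersection of some $B(v)$ with a slot. By~\eqref{eq:tail}, with very high probability all pieces have size $\tO(sR)$ and all back sets have size $\tO(s)$. Condition on such an outcome of $\xi$.

Next, take a uniformly random $\zeta:A\to[R]$. Since $\gamma$ is attainable, with very high probability each piece has an ordering that respects $\zeta$ and has all forward cliques of size
\begin{equation}\label{eq:piece}
\tO\big(R(1+s/R)^{\gamma}\big)=\tO\big(R^{1-\gamma}s^{\gamma}\big).
\end{equation}
The functions $\xi$ and $b$ are constant on each piece. We can therefore merge these orderings into an ordering $\pi$ of $A$ that respects $(\xi,b,\zeta)$.

\begin{claim*}
A forward clique $S$ of $\pi$ that lies in a single $A_i$ is covered by at most $2N$ pieces and at most $4N$ back sets.
\end{claim*}

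\begin{proof}
For $u\in S$, let $a^*(u)$ be the maximum of $a$ over the vertices of $S$ up to and including $u$ in the ordering $\pi$. Both $\xi$ and $a^*$ are non-decreasing along $S$, so the pair $(\xi,a^*)$ takes at most $2N$ values. Fix one such value $(x,y)$, and let $S'$ be the set of vertices of $S$ where it is taken. Then $S'$ lies in a single slot, and we show that it is covered by one piece and two back sets.

Let $v$ be the first vertex of $S$ with $a(v)=y$. If $u\in S'$ has $a(u)<y$, then $v$ precedes $u$ in $\pi$, so $v\to u$. Also $u\prec v$, so $u\in B(v)$.

The other vertices of $S'$ have $a=y$. If there are any, let $w$ be the first of them. Each later one, say $u$, has $b(u)\ge b(w)$. If $b(u)=b(w)$, then $u$ lies in the same piece as $w$. If $b(u)>b(w)$, then $u\prec w$ and $w\to u$, so $u\in B(w)$.
\end{proof}

Thus every forward clique of $\pi$ is covered by at most $2NR$ pieces and at most $4NR$ back sets. By~\eqref{eq:piece} and the identity $\sigma(2-\gamma)=1-\gamma$, the number of its vertices in these pieces is
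\[
\tO\big(NR^{2-\gamma}s^{\gamma}\big)=\tO(Ns).
\]
For the remaining vertices, let $\mathcal C$ consist of all unions of at most $4NR$ back sets. This family does not depend on $\zeta$, its members have size $\tO(NRs)$, and $\log|\mathcal C|=\tO(NR)$. Apply Lemma~\ref{lem:slots} with $\tau=(\xi,b)$, which takes at most $ND$ values. With very high probability, every forward clique of $\pi$ inside a member of $\mathcal C$ has size
\[
\tO(Ns+NDR+NR)=\tO(Ns).
\]
So the required ordering exists with very high probability over $\xi$ and our auxiliary random choices. Its existence depends only on $\xi$, so $\gamma'$ is attainable.
\end{proof}

\section{A tournament with large clique number}\label{sec:construction}

In this section we prove the lower bound in Theorem~\ref{thm:clique} and the second inequality in Proposition~\ref{prop:equiv}, and hence Theorem~\ref{thm:construction}. Let $q$ be a large integer and let $t=\lceil40\log q\rceil$. The notations $\tO$ and $\tOm$ now hide fixed powers of $\log q$. Define
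\[
F(u)=\min\big\{u/q^7,\ \sqrt u/q^3\big\}.
\]
The building block of the construction is a tournament in which all large subsets have large clique number.

\begin{lem}\label{lem:row}
There are a tournament $Y$ on $q^{15}$ vertices and $t$ partitions of $V(Y)$ into sets of size $q^7$, called \emph{cells}, such that the following hold for every nonempty $U\subseteq V(Y)$ and every ordering of $U$.
\begin{enumerate}
\item[(a)] $U$ contains a forward clique of size $\tOm(F(|U|))$.
\item[(b)] If $|U|\ge t^4q^8$, then for $\Omega(q^8)$ of the $tq^8$ cells $Q$, the set $U\cap Q$ contains a forward clique of size $\tOm\big(\sqrt{|U|}/q^4\big)$.
\end{enumerate}
\end{lem}

\begin{defn}\label{def:G}
Let $m=q^8$, and let $G$ be the following tournament on the $q^{23}$ vertices $[m]\times V(Y)$. Each \emph{row} $\{p\}\times V(Y)$ induces a copy of $Y$. For $p<p'$, the edge between $(p,x)$ and $(p',x')$ points from $(p,x)$ to $(p',x')$, unless some cell contains both $x$ and $x'$. In that case it points the other way, and we call it \emph{reversed}.
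\end{defn}

\begin{lem}\label{lem:G}
The tournament $G$ in Definition~\ref{def:G} has $\vo(G)=\tOm(q^8)$.
\end{lem}

Adding vertices to a tournament cannot decrease its clique number. So Lemma~\ref{lem:G}, with $q=\lfloor n^{1/23}\rfloor$, gives the lower bound in Theorem~\ref{thm:clique}. Before proving the two lemmas, we show how to pass from clique number to chromatic number.

\begin{proof}[Proof of the second inequality in Proposition~\ref{prop:equiv}]
Let $T$ be an $n$-vertex tournament with clique number $k=\vo(n)$. Write $\vo(U)$ for $\vo(T[U])$, with $\vo(\emptyset)=0$. Concatenating orderings shows that $\vo(U\cup U')\le\vo(U)+\vo(U')$ for disjoint sets $U,U'$.

Let $\theta=1/\log n$, and let $X$ be a minimal nonempty set with $\vo(X)\ge k(|X|/n)^\theta$. Note that $(|X|/n)^\theta\ge1/e$, so $|X|\ge k/e$. For nonempty $U\subseteq X$, minimality and the inequality $(1-x)^\theta\le1-\theta x$ give
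\[
\vo(U)\ge\vo(X)-\vo(X\setminus U)\ge k\left(\frac{|X|}n\right)^{\theta}\left(1-\left(1-\frac{|U|}{|X|}\right)^{\theta}\right)\ge\frac{k|U|}{e|X|\log n}.
\]
Given an acyclic subgraph of $T[X]$, order $X$ so that all the edges of the subgraph point backwards. Forward cliques are then independent sets, so each $U\subseteq X$ contains an independent set of size at least $k|U|/(e|X|\log n)$. Removing such sets one after another colours the subgraph with $O(|X|\log^2n/k)$ colours.

Finally, take $\lceil n/|X|\rceil$ disjoint copies of $T[X]$, join them arbitrarily, and delete any excess vertices. Using separate colours for each copy, any acyclic subgraph of the resulting $n$-vertex tournament can be coloured with $O(n\log^2n/k)$ colours.
\end{proof}

\subsection{Planting random lines}

In this subsection we prove Lemma~\ref{lem:row}. Let $L$ be a tournament on $[\lambda]$, and let $V$ be a set of size $r\lambda$ in which some pairs may already be oriented. In one \emph{round}, we choose a uniformly random bijection $\phi:V\to[r]\times[\lambda]$ and call the $r$ sets $\phi^{-1}(\{c\}\times[\lambda])$ \emph{lines}. The second coordinate identifies each line with $V(L)$. We orient each pair inside a line as in $L$, unless that pair is already oriented. To \emph{plant} $L$ in $V$ is to perform $t$ independent rounds.

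The next lemma is related to the result on increasing subsequences in~\cite[Section~3]{FKS21}, from which we borrow the idea of searching along diagonals. Put $K=10^5$.

\begin{lem}\label{lem:plant}
Suppose that $|V|=r\lambda\le q^{15}$ and that $L$ is $d$-almost-transitive, where $d\ge1$. Plant $L$ in $V$, and let $\Gamma$ be the graph of all pairs that are oriented at the end. With probability $1-o(1)$, the following holds for every ordered set $U\subseteq V$ and every integer $\ell\ge1$. If
\[
4Kr\ell^2\le|U|,\qquad K\ell d\le\lambda,\qquad\Delta(\Gamma[U])\le\frac{|U|}{K\ell},
\]
then at least $r/K$ lines contain a forward clique of $U$ of size $\ell$.
\end{lem}

\begin{proof}
We may assume that the natural order of $[\lambda]$ witnesses almost-transitivity. Fix an ordered set $U$ and an integer $\ell$ that satisfy the first two conditions, and write $u=|U|$ and $s=K\ell$. Say that a round \emph{fails} if, when it ends, fewer than $r/K$ of its lines contain a forward clique of $U$ of size $\ell$.

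Consider one round, and condition on the previous ones. Suppose that the graph $\Gamma'$ of pairs oriented so far has $\Delta(\Gamma'[U])\le u/s$. We show that the round fails with probability at most $e^{-u}$.

Cut $U$ into $s$ intervals of size at most $2u/s$, called \emph{slices}. Cut $[\lambda]$ into $s$ intervals of size at most $2\lambda/s$, called \emph{levels}. If $v$ is in the $i$-th slice and $\phi(v)=(c,x)$ with $x$ in the $j$-th level, then the \emph{type} of $v$ is $(c,j-i)$. There are fewer than $2sr$ types. Two vertices of the same type \emph{clash} if they lie in the same slice, or are adjacent in $\Gamma'$, or correspond to a backward edge of $L$. A clash-free set of vertices of one type lies in a line, and it becomes a forward clique in this round.

Suppose that the round fails. Let $I\subseteq[r]$ index the lines that contain a forward clique of $U$ of size $\ell$, so that $|I|<r/K$. For each type whose first coordinate is not in $I$, choose a maximal clash-free set of vertices of that type. Let $X$ be the union of these sets. Then $|X|\le2sr\ell\le u/2$, and each vertex of $U\setminus X$ either lies in a line indexed by $I$ or clashes with a vertex of $X$.

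We now count the possibilities for $\phi|_U$. Fix $I$, $X$ and $\phi|_X$. Call a pair $(v,z)\in(U\setminus X)\times([r]\times[\lambda])$ \emph{permitted} if setting $\phi(v)=z$ would put $v$ in a line indexed by $I$ or make it clash with a vertex of $X$. At most $u|V|/K$ pairs are permitted for the first reason. For the second, fix $w\in X$. At most $3u/s$ vertices $v$ share a slice with $w$ or are adjacent to it in $\Gamma'$, and for each of them at most $2\lambda/s$ values of $z$ give it the type of $w$. Also, at most $d\le\lambda/s$ values of $z$ in the line of $w$ form a backward edge of $L$ with $\phi(w)$, and each of them gives the type of $w$ to at most $2u/s$ vertices $v$. So the number of permitted pairs is at most
\[
\frac{u|V|}K+2sr\ell\cdot\frac{8u\lambda}{s^2}=\frac{17u|V|}K.
\]
By the AM--GM inequality and the bound $|U\setminus X|\ge u/2$, there are at most $(34|V|/K)^{u-|X|}$ ways to choose a permitted value for every vertex of $U\setminus X$. There are at most $2^r2^u\le4^u$ choices for $I$ and $X$, and at most $|V|^{|X|}$ choices for $\phi|_X$. On the other hand, $\phi|_U$ is uniformly distributed over at least $(|V|/e)^u$ injections. Hence the round fails with probability at most $(4e)^u(34/K)^{u/2}\le e^{-u}$.

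If the third condition of the lemma holds, then the degree bound held before every round. So the probability that it holds and all $t$ rounds fail is at most $e^{-tu}$. A union bound over $U$ and $\ell$ completes the proof, since $\sum_{u\ge1}u|V|^ue^{-tu}=o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:row}]
We first build an auxiliary tournament $L$ on $[q^9]$. Plant $\TT_{q^6}$ in $[q^9]$, call the resulting lines \emph{short}, and orient all remaining pairs from the smaller number to the larger. Then $L$ is $tq^6$-almost-transitive. The conditions of Lemma~\ref{lem:plant} hold with $r=q^3$, $d=1$ and $\ell=\lfloor|U|/(Ktq^6)\rfloor$ whenever $\ell\ge1$. So we can fix an outcome in which
\begin{equation}\label{eq:L}
\begin{gathered}
\text{every nonempty ordered }U\subseteq V(L)\text{ contains a forward clique}\\
\text{of size }\tOm(|U|/q^6)\text{ that lies in a short line.}
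\end{gathered}
\end{equation}
(If $\ell=0$, a single vertex will do.)

Now we build $Y$ on a set of $q^{15}$ vertices, in three stages.
\begin{enumerate}
\item Plant $\TT_{q^7}$. The lines of this stage are the cells.
\item Plant $L$. Call the lines of this stage \emph{long}. Each long line contains copies of the short lines of $L$, which we also call short lines.
\item Plant $\TT_{q^9}$, and then orient all remaining pairs arbitrarily.
\end{enumerate}
Each short line is a uniformly random set of size $q^6$, independent of the cells and of the long lines from earlier rounds. Its expected intersection with any one of these is at most $1$. By~\eqref{eq:tail}, with probability $1-o(1)$ all of these $\tO(q^{17})$ intersections have size at most $t$. Fix an outcome in which this happens and the conclusion of Lemma~\ref{lem:plant} holds for each of the three plantings. Let $U$ be an ordered set of size $u$.

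For (b), apply Lemma~\ref{lem:plant} to Stage~1 with $r=q^8$, $d=1$ and $\ell=\lfloor\sqrt u/(Ktq^4)\rfloor\ge1$. The first two conditions are immediate. The third holds because the degrees after Stage~1 are at most $tq^7\le u/(K\ell)$.

For (a), write $F=F(u)$ and $\ell=\lfloor F/(3Kt)\rfloor$. We may assume that $\ell\ge1$. Stages~2 and~3 both have $r=q^6$ and $\lambda=q^9$, and the first condition of Lemma~\ref{lem:plant} holds for them because $F^2\le u/q^6$. Note also that
\[
\frac u{K\ell}\ge\frac{3tu}F\qquad\text{and}\qquad\frac uF=\max\{q^7,q^3\sqrt u\}.
\]

If $u\ge q^{12}$, then the degrees after the planting in Stage~3 are at most $3tq^9\le u/(K\ell)$. So Lemma~\ref{lem:plant}, applied to that stage with $d=1$, gives a forward clique of size $\ell$.

Now suppose that $u<q^{12}$. Then $F\le q^3$, so the second condition of Lemma~\ref{lem:plant} holds for Stage~2 with $d=tq^6$. If no long line contains more than $u/F$ vertices of $U$, then after Stage~2 the degrees inside $U$ are at most $tq^7+tu/F\le u/(K\ell)$, and again we obtain a forward clique of size $\ell$.

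Otherwise, some long line contains more than $u/F\ge q^6F$ vertices of $U$. By~\eqref{eq:L}, one of its short lines contains a set $S\subseteq U$ of size $\tOm(F)$ that would be a forward clique if all of its pairs were oriented as in $L$. The exceptional pairs lie in cells or in long lines from earlier rounds. Each vertex belongs to at most $2t$ of these sets, and each of them contains at most $t$ vertices of $S$. So $S$ contains a forward clique of size at least $|S|/(2t^2+1)=\tOm(F)$.
\end{proof}

\subsection{Rising and falling chains}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
Fix an ordering $<$ of $V(G)$. For sets $I$ and $J$, write $I>J$ if all of $I$ comes after all of $J$. Define
\[
W(u)=\max\big\{1,\ \sqrt u/(t^2q^4)\big\}.
\]
The functions $W$ and $F$ were chosen so that, for all $u>0$,
\begin{equation}\label{eq:WF}
W(u)F(u)\ge\frac u{t^2q^7}.
\end{equation}
A \emph{falling chain} is a sequence of nonempty sets $I_1>\dots>I_j$ that lie in rows $p_1<\dots<p_j$ respectively. Its \emph{weight} is $\sum_iW(|I_i|)$.

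Suppose first that some falling chain has weight more than $2m$. The sets of weight $1$ contribute at most $m$, so the sets with $|I_i|>t^4q^8$ contribute at least $m$. Choose a cell $Q$ uniformly at random. By Lemma~\ref{lem:row}(b), for each of the latter sets the largest forward clique in $I_i\cap(\{p_i\}\times Q)$ has expected size $\tOm(W(|I_i|))$. All edges between these cliques are reversed, so they point forwards in our ordering. The union of the cliques is therefore a forward clique, and its expected size is $\tOm(m)$, as required.

From now on, assume that all falling chains have weight at most $2m$. We will find a forward clique that rises through the rows. For $0\le p\le m$ and $v\in V(G)$, let $\eta_p(v)\in[0,2m]$ be the maximum weight of a (possibly empty) falling chain that uses only the first $p$ rows and no vertex before $v$. This is non-decreasing in $p$ and non-increasing in $v$. For $v$ in row $p$, define the interval
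\[
H(v)=\big(\eta_{p-1}(v),\ \eta_p(v)\big].
\]
If $v$ and $v'$ lie in rows $p<p'$, then
\begin{equation}\label{eq:rise}
z\in H(v),\quad z'\in H(v'),\quad z\ge z'\qquad\Longrightarrow\qquad v<v'.
\end{equation}
Indeed, these assumptions give $\eta_{p'-1}(v')<z'\le z\le\eta_p(v)\le\eta_{p'-1}(v)$.

\begin{claim*}
There is $\delta=\tOm(q^{-7})$, with $\delta\le q^{-7}/t^3$, for which the following holds. In each row we can choose $\tOm(q^{15})$ \emph{active} vertices, and an interval $Z(v)\subseteq H(v)$ of length $\delta$ for each active $v$, so that for every $z$ the active vertices of that row with $z\in Z(v)$ form a forward clique.
\end{claim*}

\begin{proof}
List the vertices of row $p$ as $v_1>v_2>\cdots$, and call $y_i=\eta_{p-1}(v_i)$ the \emph{height} of $v_i$. The heights are non-decreasing. For $i\le j$, appending $\{v_i,\dots,v_j\}$ to a falling chain that attains $y_i$ shows that
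\begin{equation}\label{eq:append}
\eta_p(v_j)\ge y_i+W(j-i+1).
\end{equation}

Cut the list greedily into \emph{runs}: a run that starts at $v_i$ takes in $v_{i+1},v_{i+2},\dots$, and stops just before the first $v_j$ with $y_j>y_i+W(j-i+1)/4$. If a run has length $u'$ and starts at height $y$, then all of its heights are at most $y+W(u')/4$, and the next run starts at a height greater than $y+W(u')/4$. Since $W\ge1$, there are at most $8m+1$ runs. The runs of length at least $q^7/20$ therefore cover at least half of the row. By the pigeonhole principle, there is $u\ge q^7/20$ such that the runs with length in $[u,2u)$ cover $\tOm(q^{15})$ vertices.

Consider such a run, with length $u'$ and starting height $y$, and let $J$ consist of its last $\lceil u'/2\rceil$ vertices. By~\eqref{eq:append}, each $v\in J$ has $\eta_p(v)\ge y+W(u'/2)\ge y+W(u')/2$. Hence $H(v)$ contains the interval
\[
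Z_J=\left(y+\frac{W(u')}4,\ \ y+\frac{W(u')}4+\frac{W(u)}4\right].
\]
These intervals are disjoint for different runs. Indeed, a later run starts at a height above the left endpoint of $Z_J$, and its own interval begins at least $W(u)/4$ higher still.

By applying Lemma~\ref{lem:row}(a) repeatedly, we can cover at least half of $J$ by disjoint forward cliques, each of size $\tOm(F(u))$. Declare their vertices active. There are $\tO(u/F(u))$ of these cliques, so we can give them disjoint subintervals of $Z_J$ of length $\tOm(W(u)F(u)/u)$. By~\eqref{eq:WF} this length is $\tOm(q^{-7})$. Shorten all the subintervals, in all rows, to a suitable common length $\delta$, and let $Z(v)$ be the interval given to the clique containing $v$.
\end{proof}

It remains to combine cliques from different rows while avoiding the reversed edges. We do this by following a line of random slope. Choose $\alpha\in[0,3m]$ and $\beta\in[0,1]$ uniformly and independently. Let $S$ be the set of active vertices $v$ with $\alpha-\beta p\in Z(v)$, where $p$ is the row of $v$. By the claim, $S$ meets each row in a forward clique. By~\eqref{eq:rise}, the ordering visits the rows of $S$ in increasing order. So the only backward edges in $S$ are reversed edges.

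Since $Z(v)\subseteq[0,2m]$, each active vertex lies in $S$ with probability $\delta/(3m)$. Therefore
\[
\E|S|=\tOm(q^{23}\delta/m)=\tOm(q^8).
\]
For $p<p'$, the map $(\alpha,\beta)\mapsto(\alpha-\beta p,\alpha-\beta p')$ multiplies areas by $p'-p$. So two given active vertices in rows $p$ and $p'$ both lie in $S$ with probability at most $\delta^2/(3m(p'-p))$. Each vertex is joined by reversed edges to at most $tq^7$ vertices in each other row. Hence the expected number of reversed edges in $S$ is at most
\[
\E|S|\cdot tq^7\delta\sum_{j=1}^m\frac1j\le\frac{\E|S|}2.
\]
Deleting one endpoint of each reversed edge leaves a forward clique of expected size $\tOm(q^8)$.
\end{proof}

\section{Concluding remarks}

We have shown that $n^{1/\sqrt3-o(1)}\le h(n)\le n^{15/23+o(1)}$. This rules out the two natural candidates $3/4$ and $2/3$, but it does not determine the exponent, and we have no reason to think that either of our bounds is sharp.

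\begin{problem}
Does $\log h(n)/\log n$ converge, and if so, to what? In particular, is $h(n)\ge n^{3/5-o(1)}$?
\end{problem}

Most of the gain in Theorem~\ref{thm:main} comes from the first two applications of Lemma~\ref{lem:step}, which give the exponents $4/7$ and $15/26$. The most visible loss in that lemma is that we allow a forward clique to collect its full share of pieces from every one of the sets $A_1,\dots,A_r$. The proof uses no information about the edges between these sets, and it would be interesting to exploit them.

The construction depends on Lemma~\ref{lem:row}, which provides forward cliques in every ordering of every large subset. This is an ordered relative of the problem of finding graphs in which all large subsets contain both large cliques and large independent sets, studied by Alon, Buci\'c and Sudakov~\cite{ABS21}. Progress on such problems in the polynomial range might lead to a smaller exponent in Theorem~\ref{thm:construction}.

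\end{document}
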